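\documentclass[11pt]{article}
\usepackage{times,latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\sing}{sing}
\newcommand{\qed}{\nolinebreak\hspace{\stretch{1}}$\Box$\par\vspace{7pt}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$\par\vspace{7pt}}
\newcommand{\head}[1]{\par\vspace{7pt}\noindent\textbf{#1}\quad}

\begin{document}

\title{The least dimension of the discontinuity set of a cocycle}
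\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the cohomology theories of Moore, Segal and Wigner, a class for a Lie group $G$ need not have a continuous representative in the bar resolution. We determine exactly how small the set of discontinuities can be made. For every topological module and every class $c$ of degree $n$, its least possible Hausdorff dimension is $n\dim G-\kappa(c)$, where the integer $\kappa(c)$ is read off from the principal bundles on which $c$ is non-zero. The minimum is attained inside a subanalytic set. If the module is $(k-2)$-connected, then cochains that are continuous outside codimension $k$ compute the whole theory. For real algebraic groups and discrete modules, so do finite-valued semi-algebraic cochains.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a Lie group $G$, of dimension $D$, acts continuously on a topological Abelian group $A$. Continuous cochains $G^n\to A$ do not give a satisfactory cohomology theory for such a pair: already in degree two they miss the extension $\bbZ\to\bbR\to\bbT$. Moore~\cite{Moo76} repaired this by admitting all measurable cochains, which gives a theory $\rmH^\ast_\m(G,A)$ for Polish $A$. Segal~\cite{Seg70} and Wigner~\cite{Wig73} abandoned the bar resolution instead. We write $\rmH^\ast(G,A)$ for Wigner's semi-simplicial sheaf theory. It is defined for all $A$, it agrees with Segal's on Segal's category of modules, and it agrees with Moore's when $A$ is a Lie group; see~\cite{AusMoo,WagWoc}.

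Since some discontinuities are unavoidable, one would like to know how many. Austin~\cite{Aus} proved, for all locally compact second countable groups, that every class in Moore's theory has a representative which is continuous on a dense G$_\delta$-set of full measure. For discrete $A$ he showed that this set can be taken open, and for real algebraic $G$ he obtained representatives whose level sets are locally semi-algebraic. Wagemann and Wockel~\cite{WagWoc} computed Segal's theory using cochains that are continuous near the identity, with no control elsewhere. At the other extreme, Segal showed that continuous cochains suffice if $A$ is contractible. These results leave open which dimensions below $nD$ can be achieved for the discontinuities of a given class, even when $A=\bbT$. The present paper answers that question for every Lie group, every module and every class.

Call a cochain \textbf{generically continuous} if it is a continuous function $f:G^n\setminus Z\to A$, where $Z$ is closed and Haar-null. We identify two such cochains if they agree wherever both are defined. There is then a smallest possible $Z$, the \textbf{singular set} $\sing f$. It will be part of Theorem B that these cochains compute $\rmH^\ast(G,A)$, and a \textbf{representative} of a class will always be a cocycle of this kind.

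A class $c\in\rmH^n(G,A)$ is also a characteristic class. To a principal $G$-bundle $P$ over a manifold $X$ it assigns an element $c(P)\in\rmH^n(X,A_P)$, where $A_P$ is the sheaf of continuous sections of the associated bundle with fibre $A$. Following Schwarz~\cite{Sch}, we say that $P$ has \textbf{genus at most $n$} if $X$ is covered by $n$ open sets, not necessarily connected, over each of which $P$ is trivial. Let $\hd X$ be the least dimension of a CW complex homotopy equivalent to $X$. We define
\[
\kappa(c):=\inf\big\{\hd X-n+1:\ c(P)\neq0\ \hbox{for some $P\to X$ of genus at most $n$}\big\},
\]
with $\inf\emptyset=\infty$. Below, $\Haus^s$ denotes $s$-dimensional Hausdorff measure.

\head{Theorem A}\emph{Let $G$ be a Lie group of dimension $D$, let $A$ be a topological $G$-module, and let $c\in\rmH^n(G,A)$ with $n\geq1$. Then $c$ has a continuous representative if and only if $\kappa(c)=\infty$. If $\kappa=\kappa(c)$ is finite, then $1\leq\kappa\leq nD$ and $\pi_{\kappa-1}(A)\neq0$, and moreover:}
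\begin{itemize}
\item \emph{every representative $f$ of $c$ satisfies $\Haus^{nD-\kappa}(\sing f)>0$;}
\item \emph{some representative of $c$ is continuous outside a closed subanalytic subset of $G^n$ of dimension $nD-\kappa$.}
\end{itemize}

So the optimal codimension is an integer, it is a homotopy-theoretic invariant, and nothing is gained by allowing wild singular sets. Every positive integer occurs as $\kappa(c)$, already for $G=\mathrm{SU}(2)$. For the circle group with trivial action, the answer takes the following form.

\head{Corollary}\emph{Let $G$ be a connected Lie group, let $n\geq2$, and let $c\in\rmH^n_\m(G,\bbT)$. If $c$ does not lift to $\rmH^n_\m(G,\bbR)$, then the least Hausdorff dimension of a closed set outside which a measurable cocycle for $c$ can be continuous is exactly $nD-2$. If $G$ is compact, this applies to every non-zero $c$.}

\vspace{7pt}

For instance, the Chern--Simons class in $\rmH^3_\m(\mathrm{SU}(2),\bbT)$ has a cocycle which is continuous outside a $7$-dimensional subset of the $9$-manifold $\mathrm{SU}(2)^3$. It need not jump across any hypersurface, and $7$ cannot be lowered.

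The next theorem controls coboundaries as well as cocycles. Its hypothesis is empty for $k=1$, while for contractible $A$ it recovers Segal's theorem on letting $k$ tend to infinity.

\head{Theorem B}\emph{Let $G$ be a Lie group of dimension $D$, let $k\geq1$, and let $A$ be a topological $G$-module with $\pi_j(A)=0$ for $0\leq j\leq k-2$. Then $\rmH^\ast(G,A)$ is computed by the complex of cochains that are defined and continuous outside a closed subanalytic set of codimension at least $k$. The same holds if, in each degree $p$, one allows all closed sets $Z\subseteq G^p$ with $\Haus^{pD-k+1}(Z)=0$.}

\vspace{7pt}

Finally, for algebraic groups the semi-algebraic cocycles of~\cite{Aus} can be improved to a complete model of the theory.

\head{Theorem C}\emph{Let $G$ be a semi-algebraic subgroup of a real general linear group, such as a real linear algebraic group or a compact Lie group, and let $A$ be a discrete $G$-module. Then the complex of everywhere-defined cochains $G^p\to A$ that take finitely many values and have semi-algebraic level sets computes $\rmH^\ast(G,A)\cong\rmH^\ast(BG,A)$.}

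\vspace{7pt}

Besides~\cite{Aus}, the closest precedents for Theorem C are Bucher's finite-valued representatives for real primary characteristic classes of flat bundles~\cite{Buc}, and the definable $2$-cocycles of Hrushovski, Peterzil and Pillay~\cite{HPP}.

All three theorems rest on Proposition~\ref{prop:generic}, which says that deleting small closed sets from the nerve of $G$ does not change its cohomology in the limit. The complement of a sufficiently large set of codimension $k$ has the homotopy type of a $(k-1)$-dimensional complex, so it can detect only the first few homotopy groups of $A$. This is the link between singularities and the topology of the module.

The principle that generic data determine a group-theoretic object goes back to Weil~\cite{Wei}, and coning from a generic point is a standard device in the homology of linear groups, as in~\cite{DupSah}. The difficulty here is that the deleted sets must be closed, whereas the simplices that have a bad set of cone points may be dense. We use random cones to fill cycles of bounded length, and then show that those cycles are enough. Arguments of these two kinds appear in~\cite{Gro} and~\cite{Bar} respectively. Testing a class on bundles of bounded genus is a variant of category weight~\cite{Rud}.

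Two limitations should be stated. We treat only Lie groups, for which the question about dimension has a natural meaning. We also say nothing about cochains with no regularity at all: for finite $A$, whether those give the same cohomology is Milnor's conjecture~\cite{Mil}.

Section~\ref{sec:warmup} contains an elementary part of the proof of Theorem C, which shows the method in its simplest form. Sections~\ref{sec:thin} to~\ref{sec:module} develop the general tools, and Section~\ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Basic conventions}

Manifolds are smooth, Hausdorff and second countable. Their components may have different dimensions, provided these are bounded. Lie groups carry their real-analytic structure. Modules are Hausdorff. We only use maps into them from locally compact spaces, so they may equally be taken in the category of k-spaces, as in~\cite{Seg70}.

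We identify the quotient of $G^{p+1}$ by the left diagonal action with $G^p$, using the coordinates $g_{i-1}^{-1}g_i$. This identifies equivariant cochains on $G^{p+1}$ with inhomogeneous cochains on $G^p$. All the face maps are analytic submersions. A semi-simplicial space $Y=(Y_p)_{p\geq0}$ has faces but no degeneracies, and $|Y|$ is its geometric realization.

\subsection*{Sheaves and group cohomology}

It is convenient to describe Wigner's theory by Ext groups, as Flach does in~\cite{Fla}. Consider sheaves on the category of manifolds and continuous maps, with respect to open covers. A topological space $U$ defines the sheaf of continuous maps into $U$, and we let $\bbZ[U]$ be the free Abelian sheaf on it. Exactness is tested on the stalks at pairs $(X,x)$. The stalk of $\bbZ[U]$ is free on the germs at $x$ of continuous maps $X\to U$. All Hom and Ext groups will be taken in the category of sheaves of $\bbZ[G]$-modules. This has enough injectives, and any topological $G$-module defines an object of it.

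Let $P\to X$ be a topological principal $G$-bundle over a manifold. For a $\bbZ[G]$-module $F$, define a sheaf on $X$ by
\[F_P(W):=\Hom(\bbZ[P|_W],F).\]
Where $P$ is trivial this is just the restriction of $F$, so $F\mapsto F_P$ is exact. It takes injectives to flabby sheaves, because $\bbZ[P|_W]\to\bbZ[P]$ is a monomorphism. Therefore
\[\Ext^q(\bbZ[P],F)=\rmH^q(X,F_P),\]
and the same holds for bounded complexes $F$.

A \textbf{semi-simplicial bundle} is a semi-simplicial $G$-space $U$ such that each $U_p$ is a principal bundle over a manifold $Y_p$. It has a chain complex $C(U):=\bbZ[U_\bullet]$ with an augmentation to $\bbZ$. Put $\rmH^\ast(U,F):=\Ext^\ast(C(U),F)$. Filtering by $p$ gives a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}=\rmH^q(Y_p,F_{U_p})\ \Longrightarrow\ \rmH^{p+q}(U,F).
\end{equation}
Let $U^{<n}$ be obtained from $U$ by discarding the terms of degree at least $n$. Put $\rmH^\ast(U,U^{<n};F):=\Ext^\ast(C(U)/C(U^{<n}),F)$, which has a spectral sequence formed from the columns $p\geq n$ of~(\ref{eq:ss}). There is an exact sequence
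\begin{equation}\label{eq:pair}
\rmH^n(U,U^{<n};F)\longrightarrow\rmH^n(U,F)\longrightarrow\rmH^n(U^{<n},F).
\end{equation}
When $F=A$ is a topological module, its first term is the group of continuous equivariant cocycles $U_n\to A$.

The basic example is $E$, with $E_p=G^{p+1}$. The complex $C(E)$ resolves $\bbZ$, and we set
\[\rmH^\ast(G,F):=\Ext^\ast(\bbZ,F)=\rmH^\ast(E,F).\]
An injective resolution of $A$ restricts to flabby resolutions of the sheaves of continuous $A$-valued functions on the spaces $G^p$, so for $F=A$ this is Wigner's theory. Pulling a class $c\in\rmH^n(G,F)$ back along the augmentations defines $c|_U\in\rmH^n(U,F)$ and $c(P)\in\rmH^n(X,F_P)$.

\subsection*{Covers and realizations}

An open cover $W_0,\ldots,W_{n-1}$ of the base of $P$ gives a semi-simplicial bundle
\[\check P_r:=\bigsqcup_{i_0<\cdots<i_r}P|_{W_{i_0}\cap\cdots\cap W_{i_r}},\]
which is empty in degrees $r\geq n$. The map $C(\check P)\to\bbZ[P]$ is a quasi-isomorphism, since on stalks it is a direct sum of augmentations of simplices. Thus $c(P)$ is identified with $c|_{\check P}$.

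If $\pi$ is a discrete module, then resolving by singular cochains gives the standard natural isomorphism
\begin{equation}\label{eq:real}
\rmH^\ast(U,\pi)\cong\rmH^\ast(|Y|,\pi),
\end{equation}
where the right-hand side is singular cohomology with local coefficients (see~\cite[Section 5]{Seg68} and~\cite[Chapter 5]{Dup}). In particular $\rmH^\ast(G,\pi)\cong\rmH^\ast(BG,\pi)$, and $c(P)$ is then the usual characteristic class.

\section{Warmup: perturbing semi-algebraic cochains}\label{sec:warmup}

Let $G$ and $A$ be as in Theorem C. Then $G$ is a Nash manifold with finitely many components, and it acts on $A$ through its finite component group. We refer to~\cite{BCR} for semi-algebraic geometry. A \textbf{step function} is a function with finitely many values and semi-algebraic level sets.

Let $\C^p_\sa$ be the group of equivariant step functions $G^{p+1}\to A$. Let $\overline\C{}^p_\sa$ be its quotient by the functions that vanish outside a nowhere dense semi-algebraic set. Equivalently, $\overline\C{}^p_\sa$ consists of the cochains that are defined and continuous outside a closed nowhere dense semi-algebraic subset of $G^p$.

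\begin{prop}\label{prop:sa}
The quotient map $\C^\ast_\sa\to\overline\C{}^\ast_\sa$ is a chain homotopy equivalence.
\end{prop}

\head{Proof}Choose a semi-algebraic chart $\chi:(-1,1)^D\to G$ with $\chi(0)=e$. For a step function $\phi(x,y)$ with $y\in G$, put
\[L_y\phi(x,y):=\lim_{t_1\downarrow0}\cdots\lim_{t_D\downarrow0}\phi\big(x,\chi(t_1,\ldots,t_D)\big).\]
Each limit exists, because a step function of one variable is constant on some interval $(0,\eps)$. The result is a step function of $x$ by the Tarski--Seidenberg Theorem. The operator $L_y$ is additive, and it fixes functions that do not depend on $y$. For $f\in\C^p_\sa$ define
\begin{align*}
Rf(g_0,\ldots,g_p)&:=L_{y_0}\cdots L_{y_p}\,f(g_0y_0,\ldots,g_py_p),\\
Tf(g_0,\ldots,g_{p-1})&:=L_{y_0}\cdots L_{y_{p-1}}\sum_{i=0}^{p-1}(-1)^if(g_0,\ldots,g_i,g_iy_i,\ldots,g_{p-1}y_{p-1}).
\end{align*}
These are equivariant step functions. Omitting an unused variable does not change the order of the remaining limits. So $dR=Rd$, and the usual prism identity gives $dT+Td=R-\id$.

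Suppose that $f$ vanishes outside a nowhere dense semi-algebraic set. For fixed $g_0,\ldots,g_p$, the function whose limit defines $Rf$ is then supported in the zero set of a non-zero polynomial in the chart coordinates. The indicator function of such a zero set has iterated limit $0$, by induction on the number of variables. Hence $Rf=0$, and $R$ factors through a chain map $\overline\C{}^\ast_\sa\to\C^\ast_\sa$. Finally, for any $f$ we have $Rf=f$ wherever $f$ is locally constant. So this chain map is a homotopy inverse of the quotient map. \qed

For general modules these limits need not exist. In Section~\ref{sec:generic} we replace them by random perturbations of chains.

\section{Thin sets}\label{sec:thin}

\begin{dfn}[Thin sets]
Let $k\geq1$. A subset $Z$ of an $m$-dimensional manifold is \textbf{$k$-thin} if it is closed and $\Haus^{m-k+1}(Z)=0$. When $m-k+1\leq0$, here and in Theorem B, the condition means that $Z$ is empty.
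\end{dfn}

This does not depend on the Riemannian metric. The $1$-thin sets are the closed null sets, and a closed subanalytic set is $k$-thin exactly when its codimension is at least $k$. For subanalytic sets we refer to~\cite{vdDM}.

We shall treat three cases at once. The \textbf{admissible} sets will be one of the following:
\begin{itemize}
\item all $k$-thin sets;
\item all subanalytic $k$-thin sets;
\item all semi-algebraic $1$-thin sets, with $k=1$.
\end{itemize}
In the last two cases the manifolds and maps below, and the group $G$, are assumed analytic or Nash respectively.

\begin{lem}\label{lem:thin}
Admissible sets have the following properties.
\begin{itemize}
\item[(i)] They are closed under finite unions, and under preimages by submersions.
\item[(ii)] Let $Z\subseteq M\times N$ be admissible, let $\nu$ be a compactly supported, absolutely continuous probability measure on $N$, and let $\eps>0$. Then $\{x\in M:\nu(Z_x)\geq\eps\}$ is contained in an admissible set.
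\item[(iii)] Every admissible $Z\subseteq M$ is contained in an admissible $Z'$ such that $M\setminus Z'$ is homotopy equivalent to a countable CW complex of dimension at most $k-1$.
\item[(iv)] If $Z\subseteq M$ is admissible and $\pi$ is an Abelian group, then $\rmH^q(M,\pi)\to\rmH^q(M\setminus Z,\pi)$ is bijective for $q\leq k-2$ and injective for $q=k-1$.
\end{itemize}
\end{lem}

\head{Proof}Write $m=\dim M$ and $s=m-k+1$.

(i) A submersion is locally a projection, and $\Haus^s(Z)=0$ implies $\Haus^{s+r}(Z\times\bbR^r)=0$.

(ii) Let $r=\dim N$, and call the set in question $B$. Since $Z$ is closed, Fatou's Lemma shows that $x\mapsto\nu(Z_x)$ is upper semicontinuous, so $B$ is closed. If $s\leq0$ then $\Haus^r(Z)=0$ and $B$ is empty. Otherwise Eilenberg's inequality~\cite[2.10.25]{Fed} gives, in local coordinates,
\[\int^\ast\Haus^r(Z_x)\,d\Haus^s(x)\leq\mathrm{const}\cdot\Haus^{r+s}(Z)=0.\]
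Hence $\Haus^s(B)=0$, which settles the first case.

In the other two cases, choose a compact subanalytic (respectively semi-algebraic) set $S$ containing the support of $\nu$. Then $B$ lies in
\[B':=\{x:\dim(Z_x\cap S)=r\}.\]
Since $S$ is compact, $B'$ is subanalytic (respectively semi-algebraic). Also $\dim B'+r\leq\dim Z\leq m+r-k$. Taking the closure does not change the dimension, so $\overline{B'}$ is admissible.

(iii) If $k>m$, take $Z'=\emptyset$. Otherwise, recall that in an $m$-dimensional simplicial complex the complement of the $(m-k)$-skeleton deformation retracts onto a complex of dimension at most $k-1$. This is the subcomplex of the barycentric subdivision spanned by the barycentres of the simplices of dimension greater than $m-k$.

In the first case, triangulate $M\setminus Z$ smoothly and let $Z'$ be the union of $Z$ and the $(m-k)$-skeleton. This is closed in $M$ and is $k$-thin. In the second, take a locally finite subanalytic triangulation of $M$ in which $Z$ is a subcomplex~\cite{Har}, and let $Z'$ be its $(m-k)$-skeleton. In the third, a semi-algebraic triangulation writes $M$ as a finite union of open simplices, compatibly with $Z$. Let $Z'$ be the union of those of dimension less than $m$.

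(iv) Consider a smooth map of a disc $\Delta^i$ into $M$, with $i\leq k-1$. Embed it in a family $\Delta^i\times W\to M$ which is a submersion, where $W$ is a Euclidean ball. By (i), the preimage of $Z$ is null for $\Haus^{\dim W}$, so its projection to $W$ is null. Hence arbitrarily small perturbations of the disc miss $Z$. If its boundary missed $Z$ at the outset, then it does so throughout a small perturbation, because $Z$ is closed. So the pair $(M,M\setminus Z)$ is $(k-1)$-connected, which implies the claim. \qed

\section{Generic resolutions}\label{sec:generic}

Fix one of the three classes of admissible sets.

\begin{dfn}[Systems]
A \textbf{system} is a semi-simplicial subspace $U\subseteq E$ such that each $U_p\subseteq G^{p+1}$ is the preimage of the complement $Y_p$ of an admissible subset of $G^p$.
\end{dfn}

Systems are closed under finite intersections. Given an admissible set in each $G^p$, the tuples all of whose non-empty subtuples avoid those sets form a system, by Lemma~\ref{lem:thin}(i). Note that $U_0=G$ for every system. The main result of this section is the following.

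\begin{prop}\label{prop:generic}
For every bounded complex $F$ of $\bbZ[G]$-modules, restriction gives an isomorphism
\[\rmH^\ast(G,F)\ \cong\ \varinjlim_U\rmH^\ast(U,F),\]
where the limit runs over all systems, ordered by reverse inclusion.
\end{prop}

\subsection*{Filling cycles}

Let $\widetilde C(U)$ be the augmented complex, with the empty tuple as its generator in degree $-1$. At a stalk $(X,x)$, a $p$-simplex of $U$ is a tuple of $p+1$ germs of maps into $G$ whose tuple of values at $x$ lies in $U_p$. This description is valid because $U_p$ is open. The \textbf{length} of a chain is the sum of the absolute values of its coefficients. Define $\ell_{-1}:=1$ and $\ell_p:=1+(p+1)\ell_{p-1}$.

\begin{lem}[Filling short cycles]\label{lem:short}
Given a system $V$ and integers $p\geq0$ and $M\geq1$, there is a system $U\subseteq V$ with the following property. At every stalk, each $p$-cycle of $\widetilde C(U)$ of length at most $M$ is the boundary of a chain of $\widetilde C(V)$ of length at most $\ell_pM$.
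\end{lem}

\head{Proof}We first write down a filling in $E$. Suppose that each tuple of germs $\tau$, including the empty one, has been assigned a point $y_\tau\in G$, which we regard as a constant germ. Let $\ast\,y$ denote the operation of appending $y$ to tuples. For a $q$-simplex $\tau$, define recursively
\[h(\emptyset):=(y_\emptyset),\qquad h(\tau):=(-1)^{q+1}(\tau-h\partial\tau)\ast y_\tau.\]
For any $q$-chain $z$ we have $\partial(z\ast y)=(\partial z)\ast y+(-1)^{q+1}z$, so induction gives $\partial h+h\partial=\id$. If $\sigma$ is a $p$-simplex, then $h(\sigma)$ is a signed sum of $\ell_p$ terms of the form
\begin{equation}\label{eq:flag}
(\tau_q,y_{\tau_q},y_{\tau_{q+1}},\ldots,y_{\tau_p}).
\end{equation}
Here $-1\leq q\leq p$, and $\tau_q\subset\cdots\subset\tau_p=\sigma$ is a flag of faces with $\dim\tau_i=i$.

Now choose the points $y_\tau$ at random. Fix a compactly supported, absolutely continuous probability measure $\mu$ on $G$, and let the $a_\tau$ be independent with law $\mu$. Put $y_\emptyset:=a_\emptyset$. For non-empty $\tau$, put $y_\tau:=g_\tau a_\tau$, where $g_\tau$ is the value at $x$ of the first entry of $\tau$. The faces in a flag have different numbers of entries, so the random variables that occur in any one term~(\ref{eq:flag}) are independent.

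If $q=-1$, then~(\ref{eq:flag}) has an absolutely continuous law on $G^{p+2}$, so it lies in $V_{p+1}$ almost surely.

If $q\geq0$, the flag is given by index sets $S_q\subset\cdots\subset S_p=\{0,\ldots,p\}$. The value of~(\ref{eq:flag}) is then $\Phi(g,a)$, where $g\in G^{p+1}$ is the value of $\sigma$, the tuple $a$ has law $\mu^{\otimes(p-q+1)}$, and
\[\Phi(g,a):=\big((g_i)_{i\in S_q},\ g_{\min S_q}a_q,\ \ldots,\ g_{\min S_p}a_p\big).\]
This map is equivariant in $g$. It is a submersion, since it is a diffeomorphism once the $g_i$ with $i\notin S_q$ are fixed. So it descends to a submersion $G^p\times G^{p-q+1}\to G^{p+1}$. By parts (i) and (ii) of Lemma~\ref{lem:thin}, there is an admissible subset of $G^p$ outside which
\[\mathrm{Prob}\big(\Phi(g,a)\notin V_{p+1}\big)<\frac1{\ell_pM}.\]
There are finitely many flags of index sets. Let $U\subseteq V$ be a system that avoids all the resulting admissible sets in degree $p$.

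If $z$ is a $p$-cycle of $\widetilde C(U)$ of length at most $M$, then $h(z)$ has at most $\ell_pM$ terms. Each of them fails to lie in $V$ with probability less than $1/(\ell_pM)$. So for some choice of the finitely many relevant $a_\tau$ they all lie in $V$, and $\partial h(z)=z$. \qed

\begin{lem}[Filling all cycles]\label{lem:all}
Given a system $V$ and $N\geq0$, there is a system $U\subseteq V$ such that $\widetilde C(U)\to\widetilde C(V)$ is zero on homology sheaves in degrees at most $N$.
\end{lem}

\head{Proof}Put $L_{-1}:=1$, and recursively $M_p:=1+(p+1)L_{p-1}$ and $L_p:=\ell_pM_p$. Starting from $V^{N+1}:=V$, obtain $V^p$ from $V^{p+1}$ by Lemma~\ref{lem:short} with parameters $p$ and $M_p$, for $p=N,\ldots,0$. Let $U:=V^0$.

Fix a stalk. For $-1\leq p\leq N$ we construct homomorphisms
\[s:\widetilde C_p(U)\longrightarrow\widetilde C_{p+1}(V^{p+1})\]
which take simplices to chains of length at most $L_p$ and satisfy $\partial s+s\partial=\id$. Let $s(\emptyset):=(e)$. If $s$ has been defined below degree $p$ and $\sigma$ is a $p$-simplex of $U$, then $\sigma-s\partial\sigma$ is a cycle in $V^p$ of length at most $M_p$. Let $s(\sigma)$ be a filling of it in $V^{p+1}$ of length at most $L_p$. This completes the construction. Now every cycle $z$ in $U$ of degree at most $N$, whatever its length, equals $\partial sz$. \qed

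\head{Proof of Proposition~\ref{prop:generic}}Up to a shift, $\widetilde C(U)$ is the cone of $C(U)\to\bbZ$. So we must show that $\varinjlim_U\Ext^\ast(\widetilde C(U),F)=0$. There are spectral sequences
\[\Ext^a\big(\rmH_b(\widetilde C(U)),F\big)\ \Longrightarrow\ \Ext^{a+b}(\widetilde C(U),F),\]
natural in $U$, in which $a$ and $b$ are bounded below independently of $U$. By Lemma~\ref{lem:all}, the direct limit of each term on the left is zero. Direct limits are exact, so the result follows. \qed

\subsection*{The class of a generically defined cocycle}

Let $f$ be an $n$-cocycle which is defined and continuous outside an admissible set, and choose a system $U$ with $f$ defined on $U_n$. Then $df$ is continuous on $U_{n+1}$ and vanishes on a dense subset, so it vanishes on all of $U_{n+1}$. By~(\ref{eq:pair}), $f$ has a class in $\rmH^n(U,A)$. By Proposition~\ref{prop:generic}, there is a unique $c\in\rmH^n(G,A)$ such that this class equals $c|_U$ once $U$ is small enough. This is what it means for $f$ to \textbf{represent} $c$.

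A system for any of our classes of admissible sets is also a system for the class of all $1$-thin sets, so $c$ does not depend on the class used. For continuous $f$ it is the usual cohomology class. The map $f\mapsto c$ is the edge homomorphism of the direct limit of the spectral sequences~(\ref{eq:ss}):
\begin{equation}\label{eq:genss}
E_1^{p,q}=\varinjlim_{Z\ \mathrm{admissible}}\rmH^q(G^p\setminus Z,A)\ \Longrightarrow\ \rmH^{p+q}(G,A).
\end{equation}
Here we have trivialized $G^{p+1}\to G^p$ by the section $g_0=e$.

\section{The homotopy groups of the module}\label{sec:module}

We next approximate $A$ by complexes whose homology sheaves are discrete modules.

The sheaves $X\mapsto C(X\times\Delta^j,A)$ of continuous functions form a simplicial $\bbZ[G]$-module. Let $N_\bullet$ be its normalized chain complex. Thus $N_0=A$, and for $j\geq1$ the sheaf $N_j$ consists of the functions that vanish on $X\times\Lambda^j$, where the horn $\Lambda^j$ is the union of all facets but the last. Over a contractible manifold, the $j^{\mathrm{th}}$ homology group of $N_\bullet$ is $\pi_j:=\pi_j(A)$. So its $j^{\mathrm{th}}$ homology sheaf is the discrete module $\pi_j$.

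For $m\geq0$, let $B_m$ be the image sheaf of $N_{m+1}\to N_m$, and define
\[K_m:=\big[B_m\to N_m\to\cdots\to N_1\to N_0\big],\]
with $N_j$ in cohomological degree $-j$. Put $K_{-1}:=0$. There are compatible maps $A\to K_m$, and for $m\geq0$ there are exact triangles
\begin{equation}\label{eq:post}
\pi_m[m]\longrightarrow K_m\longrightarrow K_{m-1}.
\end{equation}

\begin{lem}\label{lem:post}
Let $U$ be a semi-simplicial bundle which is empty in degrees above $r$, and suppose that $\hd Y_p\leq d$ for all $p\leq r$. If $m\geq-1$, $q>r$ and $q+m\geq r+d$, then
\[\rmH^q(U,A)\longrightarrow\rmH^q(U,K_m)\]
is an isomorphism. In particular, for a principal bundle $P\to X$ we have $\rmH^q(X,A_P)\cong\rmH^q(X,(K_m)_P)$ whenever $q\geq1$ and $q+m\geq\hd X$.
\end{lem}

\head{Proof}First, $(N_j)_P$ is soft for every $P\to X$ and every $j\geq1$. To see this, choose a deformation $\rho_t$ of $\Delta^j$ which fixes $\Lambda^j$, with $\rho_1=\id$ and $\rho_0(\Delta^j)=\Lambda^j$. A section over a closed set extends to a section $f$ over a neighbourhood $W$. Choose a continuous $\phi:X\to[0,1]$ which is supported in $W$ and equals $1$ near the closed set, and pull it back to $P$. Then
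\[(u,v)\mapsto f\big(u,\rho_{\phi(u)}(v)\big),\qquad u\in P|_W,\ v\in\Delta^j,\]
extends by zero to the required global section.

Now take $m'\geq m$ larger than the dimensions of the manifolds $Y_0,\ldots,Y_r$. The cokernel of $A\to K_{m'}$ is
\[Q=\big[B_{m'}\to N_{m'}\to\cdots\to N_1\big].\]
Its soft terms lie in negative degrees. Its remaining term lies in degree $-m'-1$, and sheaf cohomology on a manifold vanishes above the dimension. So $\rmH^i(Y_p,Q_{U_p})=0$ for $i\geq0$. By~(\ref{eq:ss}), $\rmH^i(U,Q)=0$ for $i\geq r$. Since $q>r$, it follows that $\rmH^q(U,A)\cong\rmH^q(U,K_{m'})$.

Finally, each $(\pi_j)_{U_p}$ is a local system, so~(\ref{eq:ss}) gives $\rmH^i(U,\pi_j)=0$ for $i>r+d$. For $j>m$ we have $q+j>r+d$, so~(\ref{eq:post}) shows that $\rmH^q(U,K_j)\cong\rmH^q(U,K_{j-1})$. Descending from $m'$ to $m$ completes the proof. \qed

\section{Singular sets and comparison of theories}\label{sec:proofs}

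\subsection*{Proofs of Theorems B and C}

\head{Proof of Theorem B}We argue for any of the three classes of admissible sets. The hypothesis says that $K_{k-2}$ is acyclic. If $\hd(G^p\setminus Z)\leq k-1$, then Lemma~\ref{lem:post} gives
\[\rmH^q(G^p\setminus Z,A)\cong\rmH^q(G^p\setminus Z,K_{k-2})=0\quad\hbox{for all}\ q\geq1.\]
Such sets $Z$ are cofinal, by Lemma~\ref{lem:thin}(iii). So~(\ref{eq:genss}) is concentrated in the row $q=0$, and that row is the complex in the statement. \qed

\head{Proof of Theorem C}The preceding argument, applied to semi-algebraic sets with $k=1$, shows that $\overline\C{}^\ast_\sa$ computes $\rmH^\ast(G,A)$. Now apply Proposition~\ref{prop:sa}. \qed

\subsection*{The optimal codimension}

Fix $c\in\rmH^n(G,A)$ with $n\geq1$, and fix $k\geq1$. The next two propositions give the lower and upper bounds in Theorem A.

\begin{prop}\label{prop:lower}
Suppose that $c$ has a representative whose singular set is $k$-thin. Then, for every bundle $P\to X$ of genus at most $n$, the image of $c(P)$ in $\rmH^n(X,(K_{k-2})_P)$ is zero. In particular, $c(P)=0$ if $\hd X\leq n+k-2$.
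\end{prop}

\head{Proof}Let all $k$-thin sets be admissible. Write $K=K_{k-2}$, and let $\bar c\in\rmH^n(G,K)$ be the image of $c$. By hypothesis there is a system $U$ such that $c|_U$ lifts to $\rmH^n(U,U^{<n};A)$. So $\bar c|_U$ lifts to $\rmH^n(U,U^{<n};K)$.

We claim that
\begin{equation}\label{eq:relative}
\rmH^n(E,E^{<n};K)\longrightarrow\rmH^n(U,U^{<n};K)
\end{equation}
is an isomorphism. By Lemma~\ref{lem:thin}(iv), the cone of the restriction from $G^p$ to $Y_p$ with coefficients in $\pi_j$ has cohomology only in degrees at least $k-1$. The complex $K$ is built from the $\pi_j[j]$ with $j\leq k-2$. So with coefficients in $K$, that cone has cohomology only in degrees at least $1$. Only the columns $p\geq n$ contribute to the relative groups. Hence the cone of the relative restriction has cohomology only in degrees at least $n+1$, which proves the claim.

It follows that there is $c'\in\rmH^n(G,K)$ with $c'|_{E^{<n}}=0$ and $c'|_U=\bar c|_U$. Proposition~\ref{prop:generic} forces $c'=\bar c$. Thus $\bar c|_{E^{<n}}=0$.

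Now let $W_0,\ldots,W_{n-1}$ be an open cover of $X$ with equivariant maps $t_i:P|_{W_i}\to G$. The tuples $(t_{i_0},\ldots,t_{i_r})$ define a map of semi-simplicial bundles $\check P\to E^{<n}$. Therefore $\bar c(P)=0$. The last assertion follows from Lemma~\ref{lem:post}. \qed

\begin{prop}\label{prop:upper}
Suppose that $c(P)=0$ for every bundle $P\to X$ of genus at most $n$ with $\hd X\leq n+k-2$. Then $c$ has a representative which is continuous outside a closed subanalytic set of codimension at least $k$.
\end{prop}

\head{Proof}Let the subanalytic $k$-thin sets be admissible. Construct a system $V$ by induction on the degree: in $G^p$, take the preimages under the face maps of the set deleted from $G^{p-1}$, and enlarge their union using Lemma~\ref{lem:thin}(iii). Put $U:=V^{<n}$, with base $Y$. By~(\ref{eq:pair}), it suffices to show that $c|_U=0$. Lemma~\ref{lem:post} applies with $r=n-1$ and $d=k-1$. So it suffices in turn to show that $\bar c|_U=0$, where again $\bar c$ is the image of $c$ with coefficients in $K=K_{k-2}$. We shall replace $U$ by a single bundle to which the hypothesis applies.

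The space $|Y|$ is built by attaching $Y_p\times\Delta^p$ along $Y_p\times\partial\Delta^p$ for $p\leq n-1$. It therefore has the homotopy type of a countable CW complex of dimension at most $n+k-2$. Such a complex is homotopy equivalent to an open subset $X$ of a Euclidean space. Fix a homotopy equivalence $\phi:X\to|Y|$.

Let $U'$ be the barycentric subdivision of $U$, with base $Y'$. Thus $U'_r$ is a disjoint union of copies of the spaces $U_p$, one for each chain of non-empty sets $S_0\subsetneq\cdots\subsetneq S_r=\{0,\ldots,p\}$. We have $|U'|=|U|$ and $|Y'|=|Y|$. The subdivision map $C(U)\to C(U')$ respects the augmentations. It is a quasi-isomorphism, because on stalks it is the classical subdivision map of a semi-simplicial set.

Give a vertex of $U'$ the colour $i$ if it is the barycentre of an $i$-simplex. The vertices of any simplex of $U'$ have strictly increasing colours in $\{0,\ldots,n-1\}$. Let $O_i\subseteq|U'|$ be the invariant open set on which the barycentric coordinate of colour $i$ is positive. These $n$ sets cover $|U'|$. Taking the face with colours $i_0<\cdots<i_r$ defines continuous equivariant maps
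\begin{equation}\label{eq:colour}
O_{i_0}\cap\cdots\cap O_{i_r}\longrightarrow U'_r,
\end{equation}
compatible with faces. In particular, each $O_i$ maps equivariantly to $U_i\subseteq G^{i+1}$, and hence to $G$. So $|U'|\to|Y'|$ is a principal bundle which is trivial on each $O_i$.

Let $P\to X$ be its pullback under $\phi$, with the pulled-back cover. It has genus at most $n$, so $c(P)=0$ by hypothesis. Hence $\bar c|_{\check P}=0$.

The maps~(\ref{eq:colour}) define a map $\check P\to U'$. Let $\check X\to Y'$ be the map on bases. Its realization sends a point of $|\check X|$ lying over $x\in X$ into the closed simplex that carries $\phi(x)$. Linear interpolation of the barycentric coordinates therefore gives a homotopy from this realization to the composite
\[|\check X|\longrightarrow X\stackrel{\phi}{\longrightarrow}|Y'|.\]
The first arrow here is a homotopy equivalence, since the cover admits a partition of unity~\cite[Proposition 4.1]{Seg68}. So $|\check X|\to|Y'|$ is a homotopy equivalence. By~(\ref{eq:real}), the map $\check P\to U'$ induces isomorphisms on cohomology with coefficients in each $\pi_j$, and then by~(\ref{eq:post}) also with coefficients in $K$. We obtain isomorphisms
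\[\rmH^n(U,K)\ \longleftarrow\ \rmH^n(U',K)\ \longrightarrow\ \rmH^n(\check P,K)\]
which match the three restrictions of $\bar c$. Therefore $\bar c|_U=0$. \qed

\head{Proof of Theorem A}The hypothesis of Proposition~\ref{prop:upper} says precisely that $k\leq\kappa(c)$. So for each $k\geq1$ the following are equivalent:
\begin{itemize}
\item $k\leq\kappa(c)$;
\item $c$ has a representative that is continuous outside a subanalytic $k$-thin set;
\item $c$ has a representative whose singular set is $k$-thin.
\end{itemize}
They hold for $k=1$ by Theorem B. For $k>nD$ the only $k$-thin subset of $G^n$ is empty. Hence $\kappa(c)>nD$ implies that $c$ has a continuous representative, which in turn implies $\kappa(c)=\infty$.

If $\kappa=\kappa(c)$ is finite, then the conditions hold for $k=\kappa$ and fail for $k=\kappa+1$. This gives both assertions about singular sets.

Lastly, suppose that $\pi_{\kappa-1}=0$. Then $K_{\kappa-1}\to K_{\kappa-2}$ is a quasi-isomorphism. By Proposition~\ref{prop:lower} with $k=\kappa$, the image of $c(P)$ with coefficients in $K_{\kappa-1}$ vanishes for every $P$ of genus at most $n$. Lemma~\ref{lem:post} then gives $c(P)=0$ whenever also $\hd X\leq n+\kappa-1$. This contradicts the definition of $\kappa$. \qed

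\head{Remark}If $G$ is connected, then every bundle with $\hd X\leq2n-1$ has genus at most $n$. Indeed, the $n$-fold join of $G$ is $(2n-2)$-connected, so the associated bundle with that fibre has a section. The bundle is trivial over each of the $n$ open sets on which a join coordinate of this section is positive. \fin

\head{Example}Let $G=\mathrm{SU}(2)$. Segal~\cite{Seg70} embeds any locally contractible module $A$ in a contractible module $E_GA$ whose higher cohomology vanishes, in such a way that the map to the quotient $B_GA$ has a local section. By Lemma~\ref{lem:post}, the sheaves $(E_GA)_P$ also have no higher cohomology. So for $n\geq1$ the connecting maps identify $\rmH^n(G,B_G^j\bbZ)$ with $\rmH^{n+j}(BG,\bbZ)$, compatibly with characteristic classes.

Given $j\geq0$, choose $m$ so that $n:=4m-j$ exceeds $m$. Let $c$ correspond to the $m^{\mathrm{th}}$ power of the second Chern class. Then $c(P)=0$ if $\hd X<4m$. On the other hand, $c(P)\neq0$ for the Hopf bundle over quaternionic projective $m$-space, which has genus at most $m+1\leq n$. Thus $\kappa(c)=j+1$, and every positive codimension occurs. \fin

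\subsection*{Measurable cochains}

It remains to check that our notion of representative is the same as Moore's. We use three known results.
\begin{itemize}
\item For a Euclidean module, the inclusion of continuous into measurable cochains is a quasi-isomorphism, and the cohomology vanishes in positive degrees if $G$ is compact~\cite[Theorem A]{AusMoo}.
\item For a countable discrete module, $\rmH^\ast_\m(G,A)\cong\rmH^\ast(BG,A)$~\cite[Theorem E]{AusMoo}.
\item For such a module, every class in $\rmH^\ast_\m(G,A)$ has a cocycle that is locally constant on an open set of full measure~\cite[Theorem C]{Aus}.
\end{itemize}

\begin{prop}\label{prop:moore}
Suppose that $G$ has finitely many components, and that $A$ is an Abelian Lie group with finitely generated component group. Then the inclusion of generically continuous cochains into measurable cochains is a quasi-isomorphism.
\end{prop}

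\head{Proof}Let $A$ be Euclidean. Theorem B, applied with $k=1$ and with arbitrarily large $k$, shows that the inclusion of continuous into generically continuous cochains is a quasi-isomorphism. So the first result above applies.

Let $A$ be discrete and finitely generated. By Theorem B and the second result, both complexes have cohomology $\rmH^\ast(BG,A)$. This is finitely generated in each degree, since $G$ is homotopy equivalent to a maximal compact subgroup. By the third result, the inclusion is surjective on cohomology. A surjection between isomorphic finitely generated Abelian groups is injective.

In general, let $A^0$ be the identity component of $A$, and consider
\[0\to\pi_1(A^0)\to\mathrm{Lie}(A)\to A^0\to0\quad\hbox{and}\quad0\to A^0\to A\to\pi_0(A)\to0.\]
Both give short exact sequences of measurable cochains, by using Borel sections. They also give short exact sequences of generically continuous cochains: by Lemma~\ref{lem:thin}(iii) we may shrink the domain of such a cochain until its components are contractible, and then it lifts. Two applications of the Five Lemma complete the proof. \qed

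\head{Proof of the Corollary}By Proposition~\ref{prop:moore} we may regard $c$ as an element of $\rmH^n(G,\bbT)$. Closed sets of positive Haar measure have full dimension, so only generically continuous cocycles need be considered. By Theorem A, we must show that $\kappa(c)=2$.

Since $c$ does not lift, its image $\beta\in\rmH^{n+1}(BG,\bbZ)$ under the connecting map is non-zero. The sheaf of continuous real functions on a manifold $X$ is soft. So the connecting map identifies $c(P)$ with $\beta(P)\in\rmH^{n+1}(X,\bbZ)$. This vanishes if $\hd X\leq n$.

Now let $X$ be a manifold homotopy equivalent to the $(n+1)$-skeleton of a countable CW model of $BG$, and let $P$ be the pullback of the universal bundle. Then $\beta(P)\neq0$. As $n+1\leq2n-1$, the Remark shows that $P$ has genus at most $n$. Hence $\kappa(c)=2$.

If $G$ is compact then $\rmH^n_\m(G,\bbR)=0$, so no non-zero class lifts. \qed

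\begin{thebibliography}{99}

\bibitem{Aus} T.~Austin, On discontinuities of cocycles in cohomology theories for topological groups, arXiv:1112.1465 (2011).

\bibitem{AusMoo} T.~Austin and C.~C.~Moore, Continuity properties of measurable group cohomology, \emph{Math. Ann.} 356 (2013); arXiv:1004.4937.

\bibitem{Bar} J.~A.~Barmak, Connectivity of ample, conic, and random simplicial complexes, \emph{Int. Math. Res. Not.} (2023).

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Buc} M.~Bucher-Karlsson, Finiteness properties of characteristic classes of flat bundles, \emph{Enseign. Math.} 53 (2007).

\bibitem{vdDM} L.~van den Dries and C.~Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996).

\bibitem{Dup} J.~L.~Dupont, \emph{Curvature and Characteristic Classes}, Lecture Notes in Math. 640, Springer, 1978.

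\bibitem{DupSah} J.~L.~Dupont and C.-H.~Sah, Scissors congruences, II, \emph{J. Pure Appl. Algebra} 25 (1982).

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Fla} M.~Flach, Cohomology of topological groups with applications to the Weil group, \emph{Compos. Math.} 144 (2008).

\bibitem{Gro} M.~Gromov, Singularities, expanders and topology of maps. Part 2, \emph{Geom. Funct. Anal.} 20 (2010).

\bibitem{Har} R.~M.~Hardt, Triangulation of subanalytic sets and proper light subanalytic maps, \emph{Invent. Math.} 38 (1976/77).

\bibitem{HPP} E.~Hrushovski, Y.~Peterzil and A.~Pillay, On central extensions and definably compact groups in o-minimal structures, \emph{J. Algebra} 327 (2011).

\bibitem{Mil} J.~Milnor, On the homology of Lie groups made discrete, \emph{Comment. Math. Helv.} 58 (1983).

\bibitem{Moo76} C.~C.~Moore, Group extensions and cohomology for locally compact groups. III, \emph{Trans. Amer. Math. Soc.} 221 (1976).

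\bibitem{Rud} Y.~B.~Rudyak, On category weight and its applications, \emph{Topology} 38 (1999).

\bibitem{Sch} A.~S.~Schwarz, The genus of a fiber space, \emph{Amer. Math. Soc. Transl.} (2) 55 (1966).

\bibitem{Seg68} G.~Segal, Classifying spaces and spectral sequences, \emph{Publ. Math. IH\'ES} 34 (1968).

\bibitem{Seg70} G.~Segal, Cohomology of topological groups, in \emph{Symposia Mathematica, Vol. IV}, Academic Press, 1970.

\bibitem{WagWoc} F.~Wagemann and C.~Wockel, A cocycle model for topological and Lie group cohomology, \emph{Trans. Amer. Math. Soc.} 367 (2015); arXiv:1110.3304.

\bibitem{Wei} A.~Weil, On algebraic groups of transformations, \emph{Amer. J. Math.} 77 (1955).

\bibitem{Wig73} D.~Wigner, Algebraic cohomology of topological groups, \emph{Trans. Amer. Math. Soc.} 178 (1973).

\end{thebibliography}

\end{document}
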